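\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\R{\mathbb{R}}
\def\LL{\mathbb{L}}
\def\NN{\mathcal{N}}
\def\PP{\mathcal{P}}
\def\eps{\varepsilon}
\def\ext{\operatorname{ext}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill $\Box$\medskip}

\begin{document}
\title{\bf Sharp conditions for curved fronts of bistable reaction-diffusion equations in spatially periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider spatially periodic bistable equations in $\R^N$, $N\ge2$, having a moving pulsating front in each direction. V-shaped and polytope-like fronts are known to exist when the pulsating speeds satisfy an inequality and a transversality condition, and the role of the second condition has been open. We construct curved fronts without it, for general convex cones. For V-shaped fronts in the plane, and for strictly convex cones, the remaining inequality is necessary and sufficient. We then prove that the interface can stay at bounded distance from the cone only if the cone is polyhedral and transversality holds. In the plane, a tangency of finite order makes the interface leave the cone at a logarithmic or algebraic rate, which we determine. An example shows that tangency does occur.
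\vskip 0.1cm
\noindent\textit{Keywords. Curved front; Pulsating front; Periodic medium; Convex cone; Logarithmic lag.}
\end{abstract}

\section{Introduction}

We study entire solutions, with values in $[0,1]$, of the equation
\be\label{eq}
u_t-\Delta u=f(z,u),\qquad t\in\R,\quad z=(x,y)\in\R^n\times\R=\R^N,
\ee
where $N=n+1\ge2$. The fronts will move along $e_N=(0,1)$. So that this direction is arbitrary, we let the lattice of periods $\LL$ be any rotated copy of $L_1\mathbb Z\times\dots\times L_N\mathbb Z$. The reaction term satisfies the following conditions.
\begin{itemize}
\item[(F1)] $f$ is H\"older continuous in $z$ and $C^2$ in $u$, uniformly in the other variable. The derivatives $f_u$, $f_{uu}$ are Lipschitz continuous in $u$, and $M:=\sup|f_u|<\infty$.
\item[(F2)] $f(z+k,u)=f(z,u)$ for $k\in\LL$.
\item[(F3)] $f(z,0)=f(z,1)=0$, and there are $\lambda>0$, $\sigma\in(0,1/2)$ such that $f_u\le-\lambda$ whenever $u\le\sigma$ or $u\ge1-\sigma$.
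\end{itemize}
For $N\ge3$ we also suppose that $f(z,\cdot)$ has exactly one zero in $(0,1)$. This is needed only to quote \cite{G,GW}.

When $f$ is bistable and does not depend on $z$, the planar front is described in the work of Fife and McLeod \cite{FM}. If its speed is positive, there are also V-shaped fronts (Ninomiya and Taniguchi \cite{NT}), axisymmetric conical fronts (Hamel, Monneau and Roquejoffre \cite{HMR1}), pyramidal fronts, and limits of pyramidal fronts (Taniguchi \cite{T1,T2}). The V-shaped fronts have asymptotic lines, whereas the axisymmetric ones leave their cone logarithmically when $N\ge3$, see \cite{HMR2}. In a periodic medium, planar fronts are replaced by the following objects.

\begin{definition}
A pulsating front with direction $e\in\mathbb S^{N-1}$ and speed $c_e\ne0$ is an entire solution $U_e(z\cdot e-c_et,z)$ of \eqref{eq} such that $U_e(\xi,z)$ is $\LL$-periodic in $z$, and $U_e(-\infty,z)=1$, $U_e(+\infty,z)=0$ uniformly in $z$.
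\end{definition}

Sufficient conditions for their existence are given in \cite{D,GR1}, but they can fail to exist \cite{Z}. As in \cite{G,GLLW,GW}, our standing hypotheses are (F1)--(F3) and
\begin{itemize}
\item[(H1)] $\int_{(\R^N/\LL)\times[0,1]}f\,dz\,du>0$,
\item[(H2)] there is a pulsating front with $c_e\neq0$ in each direction $e$.
\end{itemize}
Then $c_e>0$ for all $e$. It is convenient to label directions by slopes. For $p\in\R^n$ put
$$\nu(p)=(-p,1),\quad e(p)=\frac{\nu(p)}{|\nu(p)|},\quad H(p)=|\nu(p)|\,c_{e(p)},\quad \Phi_p(\eta,z)=U_{e(p)}\Big(\frac{\eta}{|\nu(p)|},z\Big).$$
The pulsating front of slope $p$ is $\Phi_p(y-p\cdot x-H(p)t,z)$, and $H(p)$ is its vertical speed. The letter $K$ always denotes a compact convex subset of $\R^n$ with more than one point. We write $\ext K$ for its set of extreme points and $h_K(x)=\max_{p\in K}p\cdot x$.

\begin{definition}
Let $c\in\R$ and let $\gamma:\R^n\to\R$ be Lipschitz continuous. An entire solution $V$ is a curved front with speed $c$ and interface $\gamma$ if $V\to1$ uniformly as $y-ct-\gamma(x)\to-\infty$ and $V\to0$ uniformly as $y-ct-\gamma(x)\to+\infty$. It has shape $K$ if $\gamma(x)=h_K(x)+o(|x|)$ as $|x|\to\infty$.
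\end{definition}

These are transition fronts in the sense of Berestycki and Hamel \cite{BH}. The known existence results concern a polytope $K$, with vertices $p_1,\dots,p_m$, and require the two conditions
\begin{align}
&H=c\ \hbox{ on }\ext K,\qquad H<c\ \hbox{ on }K\setminus\ext K,\tag{C}\label{C}\\
&\nabla H(p_i)\cdot(p_j-p_i)<0\quad\hbox{for all }i\ne j.\tag{T}\label{T}
\end{align}
If $N=2$ and $K=[-\cot\alpha,-\cot\beta]$, then $H(-\cot\theta)=g(\theta):=c_{(\cos\theta,\sin\theta)}/\sin\theta$. Thus \eqref{C} reads $g(\alpha)=g(\beta)=c>g$ on $(\alpha,\beta)$, and \eqref{T} reads $g'(\alpha)<0<g'(\beta)$. Under these conditions Guo, Li, Liu and Wang \cite[Theorem 1.2]{GLLW} found an entire solution with
\be\label{Vf}
\lim_{R\to\infty}\ \sup_{x^2+(y-ct)^2>R^2}\Big|V(t,z)-\max_{i=1,2}\Phi_{p_i}(y-p_ix-ct,z)\Big|=0 .
\ee
They showed that \eqref{C} is necessary for \eqref{Vf}, and left open whether \eqref{T} is necessary or removable. Guo and Wang \cite[Theorem 1.3]{GW}, who also allow a periodic diffusion matrix, proved in every dimension that a polytope satisfying \eqref{C} and \eqref{T} carries a curved front with speed $c$ and interface $h_K$. They raise the same question about \eqref{T}, which is their condition (iv).

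We answer this question. Our first theorem needs neither \eqref{T} nor a polytope.

\begin{theorem}\label{th1}
Let $K$ and $c$ satisfy \eqref{C}. Then \eqref{eq} has a curved front $V$ with speed $c$ and shape $K$. It satisfies $V_t>0$ and $V(t,z)=\Psi(x,y-ct,z)$, where $\Psi$ is $\LL$-periodic in its last variable. Its interface satisfies $\gamma(0)=0$ and $\gamma(x+x')-\gamma(x)\le h_K(x')$.

If $K$ is a polytope with vertices $p_1,\dots,p_m$, there are constants $\eta_i$ such that
\be\label{facet}
\Psi(x,\gamma(x)+\eta,z)\to\Phi_{p_i}(\eta+\eta_i,z)\quad\hbox{uniformly in }(\eta,z)
\ee
as $|x|\to\infty$ with $x/|x|$ in a compact subset of $\{\omega:\ p_i\cdot\omega>p_j\cdot\omega\hbox{ for all }j\ne i\}$.
\end{theorem}

The next result shows how sharp \eqref{C} is.

\begin{theorem}\label{th2}
Let $K$ have nonempty interior. If there is a curved front with speed $c$ and shape $K$, then $H=c$ on $\ext K$ and $H<c$ in the interior of $K$. Hence, if $N=2$ or if $K$ is strictly convex, such a front exists if and only if \eqref{C} holds.
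\end{theorem}

Condition \eqref{T} decides a different matter, namely whether the interface can stay at bounded distance from the cone.

\begin{theorem}\label{th3}
There is a curved front with speed $c$ and interface $h_K$ if and only if $K$ is a polytope satisfying \eqref{C} and \eqref{T}. In particular, if $N=2$ and $g(\alpha)=g(\beta)=c$, an entire solution satisfying \eqref{Vf} exists if and only if $g<c$ on $(\alpha,\beta)$ and $g'(\alpha)<0<g'(\beta)$.
\end{theorem}

The ``if'' parts are the theorems of \cite{GLLW,GW} quoted above, and the ``only if'' parts are new. In the plane we can measure the distance to the cone. We write $a\asymp b$ when $a/b$ lies between two positive constants.

\begin{theorem}\label{th4}
Let $N=2$, let $K=[p_1,p_2]$ satisfy \eqref{C}, and let $\gamma$ be given by Theorem~\ref{th1}. The nondecreasing function $\ell(x)=p_2x-\gamma(x)$ is bounded on $[0,\infty)$ if and only if $H'(p_2)>0$. If $c-H(p_2-\tau)\asymp\tau^k$ as $\tau\downarrow0$, then, as $x\to+\infty$,
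$$\ell(x)\asymp\log x\ \hbox{ for }k=2,\qquad \ell(x)\asymp x^{\frac{k-2}{k-1}}\ \hbox{ for }k>2.$$
The symmetric statements hold as $x\to-\infty$.
\end{theorem}

We give two situations in which Theorem~\ref{th1} applies while, by Theorem~\ref{th3}, no front of the type built in \cite{GLLW,GW} has the same speed and shape.

\begin{corollary}\label{cor1}
Let $N\ge3$, and let $e_N$ be a direction where $c_e$ attains its minimum $c_*$. For each $c>c_*$ close to $c_*$, the set $K=\{H\le c\}$ is a strictly convex body with $C^2$ boundary, and there is a curved front with speed $c$ and shape $K$. For every such front, $h_K-\gamma$ is unbounded.
\end{corollary}

\begin{corollary}\label{cor2}
For $N=2$ there are a smooth $f$ satisfying the standing hypotheses, an interval $K=[p_1,p_2]$ and a speed $c$ such that \eqref{C} holds and $H'(p_2)=0>H''(p_2)$. This equation has a V-shaped front with $\ell(x)\asymp\log x$, and it has no entire solution satisfying \eqref{Vf}.
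\end{corollary}

\begin{remark}
{\rm Formally, the slope of the interface solves a viscous conservation law with flux $-H$, and a corner is a shock; see Haragus and Scheel \cite{HS} for this point of view. Then \eqref{C} is Oleinik's condition and \eqref{T} is Lax's. This analogy motivates our statements but is not used in the proofs. We do not study uniqueness or stability of the new fronts. When $N\ge3$ and $K$ has flat faces, we do not know whether $H<c$ on these faces is necessary for a front of shape $K$.}
\end{remark}

Several tools are borrowed. Bending a front along a slowly varying surface is due to \cite{NT}, and letting its profile follow the normal is due to \cite{GLLW}. Surfaces defined by sums of exponentials are used in \cite{GKW,GW}, and limits of pyramidal fronts in \cite{T2}. We use the sliding method as in \cite{BH}. Lemma~\ref{touch} is a contact argument in the spirit of \cite{BS}; see also \cite{GHR} for pulsating fronts as limits of translates of a solution. There are two main new steps. The first is a topological choice of the heights of the facets, which replaces an ordered pair of barriers. The second is a convexity estimate for the Legendre transform of the interface.

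Section 2 contains the proof of Theorem~\ref{th1}. Theorems~\ref{th2} and \ref{th3} are proved in Section 3. Section 4 treats Theorem~\ref{th4} and the two corollaries.

\section{Existence of curved fronts}

We build approximate fronts with finitely many facets, adjust the heights of the facets so that none is lost, and pass to the limit.

\subsection{Preliminaries}

We write $\NN u=u_t-\Delta u-f(z,u)$. The following facts are taken from \cite[Theorem 1.5 and Section 2.1]{G}, \cite[Lemmas 2.3--2.7]{GLLW} and \cite[Lemmas 2.1--2.3]{GW}.

\begin{lemma}\label{known}
The speed $c_e$ is unique, $U_e$ is unique up to a shift in $\xi$, and $\partial_\xi U_e<0$. With a suitable normalization, $c_e$ and $U_e$ are of class $C^2$ in $e$. Denote derivatives in $e$ by primes. Uniformly in $e$ and $z$, the functions $U_e''$ and $\nabla_zU_e'$ are bounded, $U_e$ approaches its limits exponentially, and $\partial_\xi U_e$, $\partial_{\xi\xi}U_e$, $\nabla_z\partial_\xi U_e$, $U_e'$, $\partial_\xi U_e'$ are $O(e^{-\mu|\xi|})$ for some $\mu>0$. Moreover, $-\partial_\xi U_e$ has a uniform positive lower bound on each bounded range of $\xi$.
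\end{lemma}

All slopes below lie in a fixed bounded set. By the chain rule, $H\in C^2$, and $\Phi_\eta$, $\nabla_p\Phi$, $\nabla_p^2\Phi$, $\nabla_p\Phi_\eta$, $\nabla_p\nabla_z\Phi$ are bounded by a constant $C_1\ge1$. The limits $\Phi_p(\mp\infty,z)=1,0$ are uniform, and $-\Phi_\eta$ has a positive lower bound when $\eta$ is bounded. For $\varphi\in C^3(\R^n)$ with bounded gradient, set
$$W[\varphi,c](t,z)=\Phi_{\nabla\varphi(x)}(y-ct-\varphi(x),z).$$

\begin{lemma}\label{ansatz}
With $C$ depending only on a bound for $|\nabla\varphi|$,
$$\big|\NN W[\varphi,c]-(c-H(\nabla\varphi))|\Phi_\eta|\big|\le C\big(|D^2\varphi|+|D^2\varphi|^2+|D^3\varphi|\big).$$
\end{lemma}

\begin{proof}
The profile solves $H\Phi_\eta+|\nu|^2\Phi_{\eta\eta}+2\nu\cdot\nabla_z\Phi_\eta+\Delta_z\Phi+f(z,\Phi)=0$. The gradient of $y-\varphi(x)$ is exactly $\nu(\nabla\varphi)$. Therefore
\begin{align*}
\NN W={}&(H-c)\Phi_\eta+\Phi_\eta\Delta\varphi-\nabla_p\Phi\cdot\nabla\Delta\varphi\\
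&-2\sum_{j,l}\varphi_{jl}(\nu_j\Phi_{\eta p_l}+\Phi_{z_jp_l})-\sum_{j,l,r}\varphi_{jl}\varphi_{jr}\Phi_{p_lp_r},
\end{align*}
and the estimate follows.
\end{proof}

By (F3),
\be\label{tail}
f(z,w)-f(z,v)\le-\lambda(w-v)\quad\hbox{if $w\ge v$, and either $w\le\sigma$ or $v\ge1-\sigma$.}
\ee
If $F\in C^{1,2}(\R\times\R^N)$ is bounded above, there is a sequence of points along which
\be\label{OY}
F\to\sup F,\qquad F_t\to0,\qquad\limsup\Delta F\le0.
\ee
To see this, maximize $F-\kappa(t^2+|z|^2)$ and let $\kappa\downarrow0$.

\begin{lemma}\label{contact}
Let $w,v\in C^{1,2}(\R\times\R^N)$ be bounded, let $0\le b\in C^2(\R^n)$, and suppose that $\NN w-\NN v+\Delta b\le\rho$ for a constant $\rho\ge0$. If $\sup(w-v-b)>\rho/\lambda$, there is a point where
\be\label{core}
w-v-b>0,\qquad w>\sigma,\qquad v<1-\sigma.
\ee
\end{lemma}

\begin{proof}
Apply \eqref{OY} to $F=w-v-b$. Along the sequence,
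$$f(z,w)-f(z,v)=F_t-\Delta F-(\NN w-\NN v+\Delta b)\ge-\rho+o(1).$$
Since $\lambda(w-v)\ge\lambda\sup F+o(1)$ and $\lambda\sup F>\rho$, \eqref{tail} eventually excludes both $w\le\sigma$ and $v\ge1-\sigma$.
\end{proof}

We call $p$ a supergradient of $\gamma$ at $x_0$ if $\gamma(x)\le\gamma(x_0)+p\cdot(x-x_0)+o(|x-x_0|)$.

\begin{lemma}\label{touch}
Let $u_k\in C^{1,2}(\R\times\R^N)$ satisfy $0\le u_k\le2$ and $\sup|\NN u_k|\to0$. Let $c_k\to c$ and $r_k\to\infty$, and let $\gamma_k$ be continuous functions with $\gamma_k(r_k\,\cdot)/r_k\to\gamma_\infty$ locally uniformly. Assume that, with $C$ independent of $k$,
\begin{itemize}
\item[(a)] $u_k\le\sigma$ where $y-c_kt\ge\gamma_k(x)+C$;
\item[(b)] for each $\bar x$, one has $u_k\ge\sigma/2$ at some point with $|x-\bar x|+|y-c_kt-\gamma_k(\bar x)|\le C$.
\end{itemize}
If $p$ is a supergradient of $\gamma_\infty$ at a point $x_0$ and $H(p)\le c$, then $H(p)=c$ and $\limsup_k\sup u_k\ge1$.
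\end{lemma}

\begin{proof}
Fix a small $\theta>0$, and take $\rho>0$ such that
$$\gamma_\infty(x)\le\gamma_\infty(x_0)+p\cdot(x-x_0)+\tfrac\theta2|x-x_0|\quad\hbox{for }|x-x_0|\le\rho.$$
Put $x_k=r_kx_0$ and
$$\varphi_k(x)=\gamma_k(x_k)+p\cdot(x-x_k)+\theta\sqrt{1+|x-x_k|^2},\qquad b_k(x)=\frac{2|x-x_k|^2}{\rho^2r_k^2},$$
and let $W_s=W[\varphi_k+s,c_k]$. By Lemma~\ref{ansatz}, $\NN u_k-\NN W_s+\Delta b_k\le C_2\theta$ for large $k$, with $C_2$ independent of $\theta$ and $s$. Let $\eps=2C_2\theta/\lambda$. We may assume $\eps\le\sigma/8$.

At a point where \eqref{core} holds for $(u_k,W_s,b_k)$, we have $b_k<2$, that is, $|x-x_k|<\rho r_k$. By (a) and $W_s<1-\sigma$, such a point satisfies
\be\label{sk}
s\le\gamma_k(x)-\varphi_k(x)+O(1)\le-\tfrac\theta2|x-x_k|+o(r_k).
\ee
By Lemma~\ref{contact}, the continuous function $S(s)=\sup(u_k-W_s-b_k)$ is thus at most $\eps/2$ for large $s$. By (b) with $\bar x=x_k$, we have $S(s_-)\ge\sigma/4$ for some $s_-$ independent of large $k$. Choose $s_k\ge s_-$ with $S(s_k)=\eps$, and let $(t_k,z_k)$ be a point given by Lemma~\ref{contact}. By \eqref{sk}, its $x$-coordinate is $x_k+o(r_k)$. Hence, for large $k$, $b_k\le\eps$ on the ball $B(z_k,1/\theta)$, and
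$$u_k\le W_{s_k}+2\eps\ \hbox{ in }\R\times B(z_k,1/\theta),\qquad \tfrac\sigma2<W_{s_k}<\min(u_k,1-\sigma)\ \hbox{ at }(t_k,z_k).$$

Now let $\theta\to0$ and $k\to\infty$ along a diagonal sequence. Translate time by $t_k$, and space by a lattice point nearest to $z_k$. By parabolic estimates, a subsequence of the translates of $u_k$ converges to an entire solution $u$. The translates of $W_{s_k}$ converge to $W=\Phi_p(y-ct-p\cdot x-s,z)$ for some $s\in\R$. We have $u\le W$, with equality at a point of $\{t=0\}$, and $\NN W=(c-H(p))|\Phi_\eta|\ge0$. The strong maximum principle gives $u=W$ for $t\le0$. Both conclusions follow.
\end{proof}

\begin{lemma}\label{convex}
Let $\gamma:\R^n\to\R$ be Lipschitz continuous, with all its supergradients in a finite set $\{p_1,\dots,p_m\}$. Then $\gamma(x)=\max_j(p_j\cdot x+s_j)$ for some $s_j\in[-\infty,\infty)$.
\end{lemma}

\begin{proof}
A convex function is the supremum of its tangent planes at points of differentiability, so it suffices to prove convexity. Suppose it fails. After an affine change of variables and subtraction of an affine function, $\gamma(\pm1,0)=0<\gamma(0)$, where $x=(x_1,\tilde x)$. Let $\kappa=\gamma(0)/4$. Since $\gamma$ is Lipschitz continuous, for a large $\Lambda$ and all small $|\tau|$ the function
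$$\gamma(x)+\kappa x_1^2-\Lambda|\tilde x|^2-\tau x_1$$
attains its maximum over $\{|x_1|\le1,\ |\tilde x|\le1\}$ at an interior point $x(\tau)$. Adding the maximality inequalities for two values of $\tau$ shows that $x_1(\tau)$ is nonincreasing. At $x(\tau)$, the function $\gamma$ has a supergradient with first component $\tau-2\kappa x_1(\tau)$. This is strictly increasing in $\tau$, so there are infinitely many supergradients, a contradiction.
\end{proof}

\subsection{Profiles and their shape at large scales}

In the rest of this section, $K$ and $c$ satisfy \eqref{C}. In particular $c>0$. We write $\zeta=(x,\eta)$ and $b=(b',b_N)$ for vectors of $\R^n\times\R$.

For $\delta\in[0,1]$, a \emph{$\delta$-profile} consists of a function $\Psi(\zeta,z)\in[0,1+\delta]$, $\LL$-periodic in $z$, and a function $\gamma:\R^n\to\R$, such that:
\begin{itemize}
\item[(P1)] for some $c'\in[c,c+\delta]$, all the \emph{slices} $u_a(t,z)=\Psi(z+a-c'te_N,z)$, $a\in\R^N$, are of class $C^{1,2}$ and satisfy $|\NN u_a|\le\delta$;
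\item[(P2)] $\Psi(\zeta+b,z)\le\Psi(\zeta,z)$ whenever $b_N\ge h_K(b')$;
\item[(P3)] $\max_z\Psi(x,\gamma(x),z)=\sigma/2$ and $\gamma(x+x')-\gamma(x)\le h_K(x')$ for all $x,x'$.
\end{itemize}
Translations in $\zeta$ preserve these properties. To \emph{recenter} a profile at $x$ means to move the point $(x,\gamma(x))$ to the origin.

Properties (P1) and (P2) give a common modulus of continuity for all $\Psi$. Indeed, the slices are uniformly H\"older continuous by parabolic estimates. Continuity in $t$ gives continuity in $\eta$, then (P2) gives continuity in $x$, and then continuity of the slices in space gives continuity in $z$. Thus any sequence of $\delta_k$-profiles with $\delta_k\to0$ and $\gamma_k(0)=0$ has a subsequence converging locally uniformly to a $0$-profile. For such a sequence, a \emph{blow-down} is a locally uniform subsequential limit of $\gamma_k(r_k\,\cdot)/r_k$, where $r_k\to\infty$.

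\begin{lemma}\label{width}
{\rm(i)} Every supergradient of a blow-down belongs to $\ext K$.

{\rm(ii)} For $0$-profiles, $\Psi(x,\gamma(x)+\eta,z)$ tends to $1$ as $\eta\to-\infty$ and to $0$ as $\eta\to+\infty$, uniformly in $x$, $z$ and the profile. All their slices satisfy $\partial_tu_a>0$.
\end{lemma}

\begin{proof}
The slice $u_0$ of a profile satisfies (a) of Lemma~\ref{touch}. To check (b), use periodicity to find $z=(x,y)$ with $|x-\bar x|$ bounded and $\Psi(\bar x,\gamma(\bar x),z)=\sigma/2$. By (P2), $u_0(t,z)\ge\sigma/2$ at the time when $y-c't=\gamma(\bar x)-h_K(\bar x-x)$. A blow-down satisfies $\gamma_\infty(x_0)-\gamma_\infty(x_0-x')\le h_K(x')$, so its supergradients lie in $K$. Lemma~\ref{touch} and \eqref{C} now give (i).

Let $(\Psi,\gamma)$ be a $0$-profile. By (P2), the monotone limits $v_\pm(z)=\Psi(x,\pm\infty,z)$ do not depend on $x$. They are periodic steady states, being the limits of $u_0$ as $t\to\mp\infty$. Since $0\le v_+\le\sigma/2$, (F3) gives $v_+=0$. Apply Lemma~\ref{touch} to the constant sequence $u_0$, at a point of differentiability of a blow-down of $\gamma$. It gives $\sup u_0=1$. Hence $\max v_-=1$, and $v_-=1$ by the strong maximum principle.

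By Dini's theorem both limits are uniform in $z$. If they were not uniform in $x$ and in the profile, recentering and compactness would produce a $0$-profile with $v_+\not\equiv0$ or $v_-\not\equiv1$. Finally, $\partial_tu_a\ge0$ solves the linearized equation. If it vanished at a point, then $u_a$ would be independent of $t$, and so equal to $0$, at all earlier times. This is impossible because $u_a\to1$ as $y\to-\infty$.
\end{proof}

So every $0$-profile yields a curved front. The difficulty is to obtain the full shape $K$, since a single pulsating front also comes from a $0$-profile.

Let $p_1,p_2,\dots$ be distinct points forming a dense subset of $\ext K$. The list is finite if $K$ is a polytope. Let $K_m$ be the convex hull of $p_1,\dots,p_m$, so that $K_m\cap\ext K=\{p_1,\dots,p_m\}$. Choose a nonincreasing sequence $\theta_m\in(0,1/m]$ such that, for each $i\le m$, some unit vector $\omega_i=\omega_i(m)$ satisfies
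\be\label{omega}
(p_i-p_j)\cdot\omega_i\ge3\theta_m\quad\hbox{for all }j\le m,\ j\neq i.
\ee
Let $d_0$ be the diameter of a cell of $\LL$, and $C_0=2d_0\max_K|p|$. We denote by $\PP_m^\delta$ the class of $\delta$-profiles such that
$$\gamma(x+x')-\gamma(x)\le h_{K_m}(x')+C_0\quad\hbox{for all }x,x'.$$
By Lemmas~\ref{width} and \ref{convex}, every blow-down of a sequence in $\PP_m^{\delta_k}$ has the form
\be\label{form}
\gamma_\infty(x)=\max_{j\le m}(p_j\cdot x+s_j),\qquad\max_js_j=0.
\ee
To measure whether the slope $p_i$ is present near $x$ at scale $r$, we use
$$D_i(x,r)=\max_{|x'|\le r}\big(p_i\cdot x'-\gamma(x+x')+\gamma(x)\big)\ge0.$$
The next lemma says that a slope present at one large scale is present at all larger scales.

\begin{lemma}\label{double}
For $0<\theta\le\theta_m$ there are $r_0(m,\theta)>0$ and $\delta_0(m,\theta)>0$ with the following property. Consider a profile in $\PP_m^\delta$ with $\delta\le\delta_0$, and let $i\le m$. If $D_i(x,r)\le\theta r$ for some $r\ge r_0$, then $D_i(x,\rho)\le2\theta\rho$ for all $\rho\ge r$. If in addition $\delta=0$, then $D_i(x,\rho)=o(\rho)$ as $\rho\to\infty$.
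\end{lemma}

\begin{proof}
Suppose that a function of the form \eqref{form} satisfies $D_i(0,\rho)\le2\theta_m\rho$ for some $\rho>0$. By \eqref{omega}, the maximum in \eqref{form} at $x=\rho\omega_i$ is attained for $j=i$. Hence, for this function,
\be\label{si}
\sup_{\rho'>0}D_i(0,\rho')\le-s_i\le D_i(0,\rho).
\ee
In particular, no blow-down has both $D_i(0,1)\le\theta$ and $D_i(0,2)\ge2\theta$. By recentering and compactness, $D_i(x,r)\le\theta r$ therefore implies $D_i(x,2r)\le2\theta r$ when $r$ is large and $\delta$ is small. Iteration and monotonicity in $r$ give the first assertion.

If $\delta=0$, each blow-down of the profile recentered at $x$ satisfies $D_i(0,\rho)\le2\theta\rho$ for all $\rho>0$. Letting $\rho\to0$ in \eqref{si} gives $s_i=0$, which proves the second assertion.
\end{proof}

Conversely, slopes which are absent everywhere can be discarded, with the fixed error $C_0$.

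\begin{lemma}\label{reduce}
Let $(\Psi,\gamma)\in\PP_m^0$, let $\emptyset\ne J\subset\{1,\dots,m\}$, and let $P$ be the convex hull of $\{p_j:j\in J\}$. Suppose that $D_j(x,r)\ge\theta_mr$ for all $j\in\{1,\dots,m\}\setminus J$, all $x$ and all $r\ge r_0(m,\theta_m)$. Then
\be\label{mono}
\Psi(\zeta+b,z)\le\Psi(\zeta,z)\quad\hbox{for }b\in\LL+\R e_N\hbox{ with }b_N\ge h_P(b'),
\ee
and $\gamma(x+x')-\gamma(x)\le h_P(x')+C_0$ for all $x,x'$.
\end{lemma}

\begin{proof}
Consider a blow-down \eqref{form} of the profile recentered at arbitrary points $x_k$. If an index $j\notin J$ attained the maximum at some $x_0$, we would have $D_j(x_k+r_kx_0,r_k)=o(r_k)$, contrary to the hypothesis. So every such blow-down is at most $h_P$. This means that
\be\label{unif}
\sup_x\big(\gamma(x+x')-\gamma(x)\big)\le h_P(x')+o(|x'|)\quad\hbox{as }|x'|\to\infty.
\ee

Fix $b$ as in \eqref{mono}. Suppose that $\Psi(\cdot+b+\tau e_N,\cdot)\le\Psi$ fails for some $\tau\ge0$. Lemma~\ref{contact}, applied to two slices with $\rho=0$, gives a point with
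$$\Psi(\zeta+b+\tau e_N,z)>\max(\sigma,\Psi(\zeta,z)),\qquad\Psi(\zeta,z)<1-\sigma.$$
By Lemma~\ref{width}, this point satisfies $-C\le\eta-\gamma(x)\le C-\tau$, with $C$ independent of $\tau$. So the inequality holds for large $\tau$. Let $\tau^*\ge0$ be the least value for which it holds, and suppose that $\tau^*>0$. Put $b^*=b+\tau^*e_N$.

Let $\tau\uparrow\tau^*$ and recenter at the points just found. We obtain a $0$-profile $\hat\Psi$ which satisfies \eqref{unif} and $\hat\Psi(\cdot+b^*,\cdot)\le\hat\Psi$, with equality at some point. By the strong maximum principle and uniqueness for the Cauchy problem, two of its slices coincide: $\hat u_{a+b^*}=\hat u_a$. Write $b^*=k-ct^*e_N$ with $k\in\LL$. By periodicity, $\hat u_{a+jb^*}(t,z)=\hat u_a(t+jt^*,z+jk)$, so $\hat u_{a+jb^*}=\hat u_a$ for all $j\in\mathbb N$. But $b_N^*>h_P(b')$, so \eqref{unif} and Lemma~\ref{width} give $\hat u_{a+jb^*}\to0$ pointwise. This contradiction proves \eqref{mono}.

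Since $\Psi$ is strictly decreasing in $\eta$, \eqref{mono} gives $\gamma(x+b')-\gamma(x)\le h_P(b')$ whenever $b'$ is the projection of a lattice point. Every $x'$ lies within distance $d_0$ of such a $b'$, and the last assertion follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}

We first construct approximate profiles with prescribed heights. We raise the speed slightly, and let a small source term support the facets.

\begin{lemma}\label{approx}
For each $m$ and $\delta\in(0,1]$ there are a constant $C_\delta$ and profiles $(\Psi^s,\gamma^s)\in\PP_m^\delta$, $s\in\R^m$, such that for all $s,\tilde s,x$,
$$|\gamma^s(x)-\gamma^{\tilde s}(x)|\le\max_j|s_j-\tilde s_j|,\qquad\big|\gamma^s(x)-\max_{j\le m}(p_j\cdot x+s_j)\big|\le C_\delta.$$
\end{lemma}

\begin{proof}
Let $c'=c+\delta/C_1$, $\nu_j=\nu(p_j)$, and
$$\underline u^s(t,z)=\max_j\Phi_{p_j}(\nu_j\cdot z-c't-s_j,z).$$
Each function in this maximum satisfies $0\le\NN\le\delta$. For $\varrho\in(0,1)$, put
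$$\varphi^s(x)=\frac1\varrho\log\sum_je^{\varrho(p_j\cdot x+s_j)},\qquad W=W[\varphi^s+B,c'],\qquad\overline u^s=W+2\eps.$$
Uniformly in $s$, we have $\nabla\varphi^s\in K_m$, $|D^2\varphi^s|+|D^3\varphi^s|\le C\varrho$ and $0\le\varphi^s-\max_j(p_j\cdot x+s_j)\le\varrho^{-1}\log m$. Since $H\le c$ on $K$, Lemma~\ref{ansatz} gives
$$\NN\overline u^s\ge\frac\delta{C_1}|\Phi_\eta|-C\varrho+f(z,W)-f(z,W+2\eps).$$
Let $\eps<\min(\sigma/8,\delta/2)$. Where $\sigma/2\le W\le1-\sigma$, the right side is at least $\kappa\delta-C\varrho-2M\eps$, for a fixed $\kappa>0$. Elsewhere it is at least $2\lambda\eps-C\varrho$. Taking first $\eps$ and then $\varrho$ small, we get $\NN\overline u^s\ge0$. Next take $B$ so large that $\Phi_p(\eta-B,z)\ge\Phi_q(\eta,z)-\eps$ for all $p,q\in K$ and all $\eta,z$. Then $\overline u^s\ge\underline u^s+\eps$.

Let $\chi(r)=\min(1,\max(0,1-r))$. The functions $\underline u^s$ and $\overline u^s$ are a subsolution and a supersolution of
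$$\NN u=\delta\,\chi\big((u-\underline u^s)/\eps\big).$$
As $T\to\infty$, the solution equal to $\underline u^s$ at time $-T$ increases to an entire classical solution $u^s$, with $\underline u^s\le u^s\le\overline u^s$. By comparison, $u^s$ is nondecreasing in each $s_j$. By construction,
$$u^s(t+\tau,z+k)=u^{\tilde s}(t,z),\qquad\tilde s_j=s_j+c'\tau-\nu_j\cdot k\qquad(\tau\in\R,\ k\in\LL).$$

Define $\Psi^s(\zeta,z)=u^{\hat s}(0,z)$, where $\hat s_j=s_j-\nu_j\cdot(\zeta-z)$. The last identity shows that $\Psi^s$ is periodic in $z$, and that its slice with parameter $a$ is the solution with heights $s_j-\nu_j\cdot a$. This gives (P1). Monotonicity in $s$ gives (P2) with $K_m$ in place of $K$, which is a stronger property. The barriers become
$$\max_j\Phi_{p_j}(\nu_j\cdot\zeta-s_j,z)\le\Psi^s(\zeta,z)\le\max_{p\in K}\Phi_p(\eta-\varphi^s(x)-B,z)+2\eps,\qquad\zeta=(x,\eta).$$
Hence $\gamma^s(x)=\min\{\eta:\max_z\Psi^s(x,\eta,z)\le\sigma/2\}$ is well defined and obeys the second estimate. It also satisfies (P3) with $K_m$ in place of $K$. Finally, $\gamma^s$ is nondecreasing in $s$, and adding a constant to all the $s_j$ adds that constant to $\gamma^s$. This gives the first estimate.
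\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Given radii $R_1<\dots<R_m$, we call an index $i\le m$ \emph{$m$-good} for a profile if
\be\label{good}
D_i(0,R_m)<\theta_mR_m,\qquad D_i(0,r)<3\theta_kr\ \hbox{ for }i\le k<m,\ R_k\le r\le R_{k+1}.
\ee
This is an open condition for the locally uniform convergence of $\gamma$.

\begin{claim}\label{claim}
There are increasing radii $R_m\ge\max(m,r_0(m,\theta_m))$ such that, for each $m$, every profile in $\PP_m^0$ has an $m$-good index.
\end{claim}

The claim is proved at the end of this section.

{\it Step 1: making all indices good at once.} Fix $m$. By the claim and compactness, if $\delta\le\delta_0(m,\theta_m)$ is small, every profile in $\PP_m^\delta$ has an $m$-good index. We apply this to the profiles of Lemma~\ref{approx}.

Fix $\rho>\max(R_m,2C_\delta/\theta_m)$. If $i$ is $m$-good for $\gamma^s$, Lemma~\ref{double} gives $D_i(0,\rho)\le2\theta_m\rho$. Therefore
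$$\max_j(\rho\,p_j\cdot\omega_i+s_j)\ge\max_js_j+\rho\,p_i\cdot\omega_i-A,\qquad A:=2\theta_m\rho+2C_\delta<3\theta_m\rho.$$
By \eqref{omega}, the maximum on the left is attained for $j=i$. So $s_i\ge\max_js_j-A$.

Consider the simplex $\Sigma=\{s:\ s_j\ge0,\ \sum_js_j=mA+1\}$. Let $F_i$ be the closure of the set of $s\in\Sigma$ for which $i$ is $m$-good. We have shown that each $s\in\Sigma$ belongs to some $F_i$ with $s_i>0$. The Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM} states that closed sets with this property have a common point. At such a point, all $i\le m$ satisfy \eqref{good} with non-strict inequalities. We recenter the corresponding profile at $0$ and let $\delta\to0$. This gives a profile in $\PP^0_m$ with the same property and with $\gamma(0)=0$.

{\it Step 2: the shape.} If $K$ is a polytope, take $m$ with $K_m=K$. Lemma~\ref{double} then gives $D_i(0,r)=o(r)$ for all $i$. Otherwise let $m\to\infty$ along a subsequence. The limiting $0$-profile satisfies $D_i(0,r)\le3\theta_kr$ on $[R_k,R_{k+1}]$ for all $k\ge i$, so again $D_i(0,r)=o(r)$.

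In both cases, $h_{K_m}(x)-o(|x|)\le\gamma(x)\le h_K(x)$ for each $m$. Since the sets $K_m$ approximate $K$, we get $\gamma=h_K+o(|x|)$. By Lemma~\ref{width}, the slice $V=u_0$ is a curved front with interface $\gamma$ and $V_t>0$.

{\it Step 3: proof of \eqref{facet}.} Let $K=K_m$, and let $x_k$ tend to infinity as in the statement. Along a subsequence, the profiles recentered at $x_k$ converge to some $(\hat\Psi,\hat\gamma)\in\PP_m^0$. For a small $\kappa>0$ and $r_k=\kappa|x_k|$, we have $\gamma(x)=p_i\cdot x+o(r_k)$ on $B(x_k,2r_k)$. Thus, for fixed $x$ and $j\ne i$,
$$D_j(x_k+x,r_k)/r_k\to|p_j-p_i|\ge3\theta_m.$$
By Lemma~\ref{double}, $D_j(x_k+x,r)>\theta_mr$ for $r_0(m,\theta_m)\le r\le r_k$ and large $k$. So Lemma~\ref{reduce} applies to $\hat\Psi$ with $J=\{i\}$.

It follows that $\hat\gamma(x)-p_i\cdot x$ is bounded, and that $\hat\Psi$ is invariant under all $b\in\LL+\R e_N$ with $\nu_i\cdot b=0$. In other words, $\hat u_a(t+\nu_i\cdot k/c,z+k)=\hat u_a(t,z)$ for $k\in\LL$, and each slice is a pulsating front of slope $p_i$. By the uniqueness in Lemma~\ref{known},
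$$\hat\Psi(\zeta,z)=\Phi_{p_i}(\nu_i\cdot\zeta+\vartheta(\zeta-z),z),$$
where $\vartheta$ is continuous and invariant under $\LL+\R e_N$.

Let $b=(b',p_i\cdot b')$ with $p_i\cdot b'=h_K(b')$. By (P2), $\vartheta(\cdot+b)\ge\vartheta$. Both sides have the same mean, so they are equal. These vectors $b$ together with $e_N$ span $\R^N$, and hence $\vartheta$ is a constant $\eta_i$. This constant is determined by $\max_z\Phi_{p_i}(\eta_i,z)=\sigma/2$, so it does not depend on the subsequence. Thus \eqref{facet} holds locally uniformly in $\eta$, and uniformly by Lemma~\ref{width}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim}]
In $\PP_1^0$ we have $D_1\le C_0$, so any large $R_1$ works. Suppose that $R_1,\dots,R_{m-1}$ have been chosen and that no $R_m$ works. For each large integer $l$, take a profile in $\PP_m^0$, with $\gamma_l(0)=0$, which has no $m$-good index for $R_m=l$. Along a subsequence, these profiles converge to some $(\Psi,\gamma)\in\PP_m^0$. We write $D_i^l$ and $D_i$ for the quantities associated with $\gamma_l$ and $\gamma$.

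Suppose that $D_i(0,r)=o(r)$ for some $i\le m$. Choose $r_*\ge\max(R_{m-1},r_0(m,\theta_m/4))$ with $D_i(0,r_*)<\theta_mr_*/4$. This inequality passes to $\gamma_l$, and Lemma~\ref{double} gives
\be\label{star}
D_i^l(0,r)\le\theta_mr/2\quad\hbox{for all }r\ge r_*\hbox{ and all large }l.
\ee
For $i=m$, this would make the index $m$ an $m$-good one for $\gamma_l$. So $D_m(0,r)$ is not $o(r)$. As $|D_m(x,r)-D_m(0,r)|\le C|x|$, Lemma~\ref{double} shows that $D_m(x,r)>\theta_mr$ for all $x$ and all $r\ge r_0(m,\theta_m)$. By Lemma~\ref{reduce}, $(\Psi,\gamma)\in\PP_{m-1}^0$.

Hence $\gamma$ has an $(m-1)$-good index $i$. By Lemma~\ref{double}, applied with $m-1$, we have $D_i(0,r)\le2\theta_{m-1}r$ for $r\ge R_{m-1}$, and $D_i(0,r)=o(r)$. For large $l$, the inequalities \eqref{good} then hold for $\gamma_l$: those with $r\le r_*$ by convergence, and the others by \eqref{star}. So $i$ is $m$-good for $\gamma_l$, a contradiction.
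\end{proof}

\section{Necessary conditions for curved fronts}

In this section $V$ is any curved front, with speed $c$ and interface $\gamma$. We study the Legendre transform
$$\gamma^*(q)=\sup_x\,(q\cdot x-\gamma(x))$$
by sliding pulsating profiles of different slopes under $V$. The set where $\gamma^*$ is finite is bounded, since $\gamma$ is Lipschitz continuous. Constants may depend on $V$.

\subsection{The Legendre transform of the interface}

Let $W_{q,s}=\Phi_q(y-ct-q\cdot x-s,z)$, so that $\NN W_{q,s}=(c-H(q))|\Phi_\eta|$. We call a pair $(q,\eps)$ \emph{admissible} if
$$\gamma^*(q)<\infty,\qquad0<\eps\le\sigma/2,\qquad\lambda\eps\ge2C_1(c-H(q)).$$
For such a pair, we define $s(q,\eps)=\sup\{s:\ W_{q,s}\le V+\eps\hbox{ in }\R\times\R^N\}$.

\begin{lemma}\label{leg}
If $\gamma^*(q)<\infty$, then $H(q)\le c$. There is a constant $C$ such that $|s(q,\eps)+\gamma^*(q)|\le C$ for all admissible pairs.
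\end{lemma}

\begin{proof}
If $s\le-\gamma^*(q)-C$, then $q\cdot x+s\le\gamma(x)-C$ for all $x$. For $C$ large, there is then no point where $W_{q,s}>\sigma$ and $V<1-\sigma$. By Lemma~\ref{contact},
$$W_{q,s}-V\le C_1\max(c-H(q),0)/\lambda.$$
This gives the lower bound for $s(q,\eps)$. If $H(q)>c$, it gives $W_{q,s}\le V$ at $t=0$. By comparison, $\Phi_q(y-H(q)t-q\cdot x-s,z)\le V$ for $t\ge0$, which is incompatible with the speed $c$ of $V$.

For the upper bound, take $C'$ such that $V\le\sigma/2$ on $\{y-ct=\gamma(x)+C'\}$. If $W_{q,s}\le V+\eps$, then $W_{q,s}\le\sigma$ on this set. So $\gamma(x)-q\cdot x-s\ge-C$ for all $x$.
\end{proof}

The following estimate is the key point. It says that $s$ lies strictly below its supporting planes, by a definite amount.

\begin{lemma}\label{gain}
There are $A,\delta_1>0$ and, for each admissible $(q,\eps)$, a point $X(q,\eps)\in\R^n$ such that
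$$s(q',\eps')\le s(q,\eps)-(q'-q)\cdot X(q,\eps)-|q'-q|$$
for all admissible $(q',\eps')$ with $A\max(\eps,\eps')\le|q'-q|\le\delta_1$.
\end{lemma}

\begin{proof}
Write $s=s(q,\eps)$, $s'=s(q',\eps')$ and $W=W_{q,s}$. By continuity in $s$, $\sup(W-V)=\eps$. Also $\NN W\le\lambda\eps/2$. Lemma~\ref{contact} gives a point $(t_0,z_0)$, $z_0=(x_0,y_0)$, where $W>V$ and $\sigma<W<1-\sigma/2$. The phase $y-ct-q\cdot x-s$ is thus bounded at this point by a fixed constant. We set $X(q,\eps)=x_0$.

The function $w=V-W+3\eps$ is positive, and $|V-W|\le w-\eps$. Since $\lambda\le M$,
$$w_t-\Delta w\ge-M|V-W|-\lambda\eps/2\ge-Mw.$$
Comparison with the heat equation yields
\be\label{heat}
3\eps\ge w(t_0,z_0)\ge e^{-M}(4\pi)^{-N/2}\int_{\R^N}e^{-|z-z_0|^2/4}\,w(t_0-1,z)\,dz.
\ee
Let $\delta=|q'-q|$ and $\omega=(q'-q)/\delta$, and let $R>0$ be fixed below. By \eqref{heat}, the unit ball centered at $z_0+R(\omega,q\cdot\omega)$ contains a point $z_1=(x_1,y_1)$ with $w(t_0-1,z_1)\le C_R\eps$. The vector $(\omega,q\cdot\omega)$ is orthogonal to $\nu(q)$. So the phase $\xi$ at $(t_0-1,z_1)$ satisfies $|\xi|\le C_3$, with $C_3$ \emph{independent of $R$}.

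Put $r=s'-s+(q'-q)\cdot x_1$. At $(t_0-1,z_1)$ we have
$$\Phi_q(\xi-r,z_1)-C_1\delta-\eps'\le\Phi_{q'}(\xi-r,z_1)-\eps'\le V\le\Phi_q(\xi,z_1)+C_R\eps.$$
Let $\kappa>0$ be a lower bound for $|\Phi_\eta|$ on $\{|\eta|\le C_3+1\}$. We choose
$$R=2+\frac{C_1+1}\kappa,\qquad A=C_R+1,\qquad\delta_1=\frac\kappa{2(C_1+1)}.$$
If $r>0$, the inequalities above give $\kappa\min(r,1)\le(C_1+1)\delta\le\kappa/2$. So in all cases $r\le(R-2)\delta$. On the other hand, $(q'-q)\cdot x_1\ge(q'-q)\cdot x_0+(R-1)\delta$. The lemma follows.
\end{proof}

We now sum this gain along a segment.

\begin{lemma}\label{chain}
Let $q(\tau)=q_0+\tau\omega$ with $|\omega|=1$, and let $0\le\tau_0\le T/2$. Let $\eps\in C^1([\tau_0,2T])$ be such that all pairs $(q(\tau),\eps(\tau))$ are admissible and
$$|\eps'|\le\frac1{4A},\qquad2A\eps\le\min(\delta_1,T/4).$$
Suppose that $s(\tau):=s(q(\tau),\eps(\tau))$ satisfies $|s|\le S_0$ on $[T/2,2T]$. Define nodes by $\tau_{j+1}=\tau_j+2A\eps(\tau_j)$, as long as they do not exceed $2T$. Let $S$ be the piecewise affine function equal to $s$ at the nodes. Then $|S(T)|\le S_0$, and
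\be\label{slope}
S'(\tau)\ge\frac1{2A}\int_\tau^T\frac{d\rho}{\eps(\rho)}-2-\frac{3S_0}T\quad\hbox{for a.e. }\tau\in(\tau_0,T).
\ee
\end{lemma}

\begin{proof}
On $[\tau_j,\tau_{j+1}]$ we have $\frac12\eps(\tau_j)\le\eps\le\frac32\eps(\tau_j)$. So Lemma~\ref{gain} applies to consecutive nodes, in both orders. With $X_j=\omega\cdot X(q(\tau_j),\eps(\tau_j))$, it gives
$$1-X_{j+1}\le S'\le-1-X_j\quad\hbox{on }(\tau_j,\tau_{j+1}).$$
Thus $S'$ drops by at least $2$ at each interior node, and $S$ is concave.

The steps are at most $T/4$, so $|S(T)|\le S_0$ and the last node exceeds $7T/4$. By concavity, $S'(T+)\ge-3S_0/T$. The integral of $1/\eps$ over each step is at most $4A$. Hence $(\tau,T]$ contains at least $\frac1{4A}\int_\tau^Td\rho/\eps-1$ nodes, and \eqref{slope} follows.
\end{proof}

\begin{lemma}\label{blow}
Let $|\omega|=1$ and $k\ge2$. Suppose that $\gamma^*(q_0+\tau\omega)<\infty$ for small $\tau>0$, and that $c-H(q_0+\tau\omega)=O(\tau^k)$. Then there is $\kappa>0$ such that, for small $\tau>0$,
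$$\gamma^*(q_0+\tau\omega)\ge\kappa\Theta_k(\tau),\quad\hbox{where }\Theta_2(\tau)=\log\frac1\tau\ \hbox{ and }\ \Theta_k(\tau)=\tau^{2-k}\hbox{ for }k>2.$$
\end{lemma}

\begin{proof}
Take $\eps(\tau)=B\tau^k$ with $B$ large, and then fix $T$ small. The convex function $\gamma^*(q_0+\tau\omega)$ is bounded on $[T/2,2T]$. So Lemma~\ref{chain} applies for every $\tau_0\in(0,T/2]$, with $S_0$ independent of $\tau_0$. Integrating \eqref{slope} over $(\tau_0,T)$ gives
$$-s(\tau_0)\ge\frac1{2AB}\int_{\tau_0}^T\frac{\rho-\tau_0}{\rho^k}\,d\rho-2T-4S_0.$$
We conclude by Lemma~\ref{leg}.
\end{proof}

\subsection{Proofs of Theorems~\ref{th2} and \ref{th3}}

\begin{proof}[Proof of Theorem~\ref{th2}]
Since $\gamma=h_K+o(|x|)$, the function $\gamma^*$ is finite, and hence continuous, in the interior of $K$. By Lemma~\ref{leg}, $H\le c$ on $K$.

An exposed point $p$ of $K$ is the gradient of $h_K$ at some point. Lemma~\ref{touch}, with $u_k=V$ and $\gamma_\infty=h_K$, gives $H(p)=c$. The exposed points are dense in $\ext K$ by Straszewicz's theorem \cite[Theorem 18.6]{R}. So $H=c$ on $\ext K$.

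If $H(q_0)=c$ at an interior point, then $\nabla H(q_0)=0$. Lemma~\ref{blow} with $k=2$ then contradicts the continuity of $\gamma^*$ at $q_0$. The last assertion follows from Theorem~\ref{th1}, because $\partial K=\ext K$ in the two cases mentioned.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Only necessity has to be proved. A solution satisfying \eqref{Vf} is a curved front with interface $h_K$, so it suffices to treat the first statement. Let $\gamma=h_K$. Then $\gamma^*=0$ on $K$ and $\gamma^*=\infty$ elsewhere. By Lemma~\ref{leg}, $H\le c$ on $K$, and $|s(q,\eps)|\le S_0$ for all admissible pairs, for some $S_0$. As in the previous proof, $H=c$ on $\ext K$.

{\it Step 1: strict inequalities.} Let $q_0\ne q_1$ be points of $K$ with $H(q_0)=c$. Then $\nabla H(q_0)\cdot(q_1-q_0)\le0$. In case of equality, Lemma~\ref{blow} with $k=2$ would make $\gamma^*$ unbounded on the segment $[q_0,q_1]$. Therefore
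$$\nabla H(q_0)\cdot(q_1-q_0)<0.$$
This cannot hold in two opposite directions, so $q_0\in\ext K$. We have proved \eqref{C}, and \eqref{T} follows as soon as $K$ is known to be a polytope.

{\it Step 2: $\ext K$ is finite.} Suppose that it has an accumulation point $p^*$. Then $H(p^*)=c$. Let $S^*$ be the upper limit of $s(q,\eps)$ as admissible pairs tend to $(p^*,0)$. It is finite.

Let $p\in\ext K\setminus\{p^*\}$, and let $(q_0,\eps_0)$ be admissible with $q_0\neq p$. Write $p=q_0+2T\omega$ with $|\omega|=1$ and $T>0$. Since $H\in C^2$ and $H(p)=c$,
$$c-H(q_0+\tau\omega)\le c-H(q_0)+CT\tau\quad\hbox{for }0\le\tau\le2T.$$
Put $\eps(\tau)=\eps_0+BT\tau$ with $B=2CC_1/\lambda$. Fix $\theta\in(0,1/4)$ such that
$$\frac1{2AB}\log\frac1{3\theta}\ge3+3S_0.$$
If $T\le1$ is small and $\eps_0\le\theta BT^2$, Lemma~\ref{chain} applies with $\tau_0=0$, and the steps are shorter than $\theta T$. As $\eps(\rho)\le BT(\rho+\theta T)$, \eqref{slope} gives $S'\ge1/T$ on $(0,2\theta T)$. At a node $\tau\in[\theta T,2\theta T]$ we obtain
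$$s(q_0+\tau\omega,\eps(\tau))\ge s(q_0,\eps_0)+\theta.$$
Now let $p\to p^*$. For each $p$, choose $(q_0,\eps_0)$ such that $|q_0-p^*|\le|p-p^*|/2$, $\eps_0\le\theta BT^2$ and $s(q_0,\eps_0)\ge S^*-\theta/2$. The admissible pairs on the left then tend to $(p^*,0)$, and we get $S^*\ge S^*+\theta/2$. This is absurd.
\end{proof}

\section{Curved fronts which leave their cone}

\subsection{Proof of Theorem~\ref{th4}}

Let $d=c-H$ on $K=[p_1,p_2]$, and let $p_0$ be the midpoint of $K$. For $\varrho>0$, define $\varphi$ by
$$\varphi''=\varrho\,d(\varphi'),\qquad\varphi(0)=0,\qquad\varphi'(0)=p_0.$$
Then $\varphi'$ increases from $p_1$ to $p_2$. The function $\Lambda(x)=p_2x-\varphi(x)$ is increasing and concave, with $\Lambda(0)=0$. Recall from Theorem~\ref{th1} that $\ell$ is nondecreasing, that $\ell(0)=0$, and that $\ell(x)=o(x)$ as $x\to+\infty$.

\begin{lemma}\label{upper}
If $\varrho$ is small, then $\ell\le2\Lambda+C$ on $[0,\infty)$.
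\end{lemma}

\begin{proof}
Let $r\ge a>0$ and $\mu=\sqrt{\lambda/2}$. Set $W_s=W[\varphi(\cdot-a)+s,c]$ and
$$w(x)=d(\varphi'(x-a)),\qquad b(x)=e^{-\mu x}+e^{\mu(x-a-2r)},\qquad B=\eps w+b.$$
Let $\kappa>0$ be a lower bound for $|\Phi_\eta|$ on $\{\sigma/2\le\Phi\le1-\sigma\}$. Fix $\eps>0$ with $2\eps\max d\le\sigma/4$ and $(2M+\lambda)\eps<\kappa$. The functions $w'$, $w''$, $\varphi''(\cdot-a)$ and $\varphi'''(\cdot-a)$ are all $O(\varrho w)$. By Lemma~\ref{ansatz}, for small $\varrho$,
\be\label{super}
\NN W_s-B''\ge w|\Phi_\eta|-\lambda B/2,\qquad|w'|\le\mu w/2.
\ee
On $[a/2,a+r]$ we have $|x-a|\le\min(x,r)$ and $w\ge d(p_0)e^{-\mu|x-a|/2}$. So $b/w\le2e^{-\mu a/4}/d(p_0)$ there. Hence, for large $a$,
\be\label{Bsmall}
B\le2\eps w\le\sigma/4\quad\hbox{on }[a/2,a+r].
\ee

The continuous function $s\mapsto\sup(V-W_s-B)$ is positive for very negative $s$, by \eqref{Bsmall}. It is negative for large $s$, since $B$ is positive and tends to infinity with $|x|$. Choose $s$ where it vanishes. Apply \eqref{OY} to $V-W_s-B$. Along a subsequence, $x\to\bar x$, and $\bar x\in[0,a+2r]$ because $B(\bar x)\le1$. By \eqref{super},
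\be\label{last}
V-W_s\to B(\bar x)>0,\qquad f(z,V)-f(z,W_s)\ge w|\Phi_\eta|-\lambda B/2+o(1).
\ee
In view of \eqref{tail}, eventually $V>\sigma$ and $W_s<1-\sigma$. With $E(x)=\gamma(x)-\varphi(x-a)$, this gives $s\le E(\bar x)+C_4$. The inequality $V\le W_s+\sigma/4$ on $\{x=a\}$ gives $s\ge E(a)-C_4$. Here $C_4$ does not depend on $a$ or $r$. Therefore
\be\label{E}
\Lambda(\bar x-a)-\ell(\bar x)+\ell(a)=E(\bar x)-E(a)\ge-2C_4.
\ee

If $\bar x\le a/2$, the left side is at most $\ell(a)-(p_2-p_0)a/2$. We exclude this case by fixing $a$ large. If $a/2\le\bar x\le a+r$, then \eqref{Bsmall} gives $W_s\ge\sigma/2$ eventually. So \eqref{last} yields $2M\eps\ge\kappa-\lambda\eps$, contrary to the choice of $\eps$. Hence $a+r\le\bar x\le a+2r$, and \eqref{E} gives
$$\ell(a+r)\le\Lambda(2r)+\ell(a)+2C_4\quad\hbox{for all }r\ge a.$$
Since $\Lambda(2r)\le2\Lambda(r)$, the lemma follows.
\end{proof}

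\begin{proof}[Proof of Theorem~\ref{th4}]
The function $v=\Lambda'$ decreases to $0$ and solves $v'=-\varrho\,d(p_2-v)$. If $H'(p_2)>0$, it decays exponentially, and $\ell$ is bounded on $[0,\infty)$ by Lemma~\ref{upper}. If $d(p_2-\tau)\asymp\tau^k$ with $k\ge2$, then $v\asymp x^{-1/(k-1)}$, and Lemma~\ref{upper} gives the stated upper bounds.

For the lower bounds, note that $\gamma^*(p_2-\tau)=\sup_x(\ell(x)-\tau x)$. For small $\tau$, the supremum over $x\le0$ is at most $\gamma^*(p_0)<\infty$. So if $d(p_2-\tau)=O(\tau^k)$, Lemma~\ref{blow} gives, for each small $\tau>0$, a point $x_\tau>0$ with
\be\label{xt}
\ell(x_\tau)\ge\tau x_\tau+\tfrac\kappa2\Theta_k(\tau).
\ee
By \eqref{C}, $H'(p_2)\ge0$. If $H'(p_2)=0$, then \eqref{xt} holds with $k=2$, and $\ell$ is unbounded.

Now let $d(p_2-\tau)\asymp\tau^k$. We combine $\tau x_\tau\le\ell(x_\tau)$ with the upper bound for $\ell$. For small $\tau$, this gives $x_\tau\le\tau^{-2}$ if $k=2$, and $x_\tau\le C\tau^{1-k}$ if $k>2$. As $\ell$ is nondecreasing, we get respectively
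$$\ell(\tau^{-2})\ge\tfrac\kappa2\log\tfrac1\tau\qquad\hbox{and}\qquad\ell(C\tau^{1-k})\ge\tfrac\kappa2\tau^{2-k}.$$
These are the stated lower bounds. The left arm is treated by changing $x$ into $-x$.
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor1} and \ref{cor2}}

\begin{proof}[Proof of Corollary~\ref{cor1}]
We have $H(p)\ge c_*\sqrt{1+|p|^2}$, with equality at $0$. Hence $\nabla H(0)=0$ and $D^2H(0)\ge c_*I$. For $c$ slightly larger than $c_*$, the set $K=\{H\le c\}$ lies in a ball where $H$ is uniformly convex. So $K$ is a strictly convex body with $C^2$ boundary, and \eqref{C} holds. Theorem~\ref{th1} provides the front. If $h_K-\gamma$ were bounded, $h_K$ would also be an interface, contrary to Theorem~\ref{th3}.
\end{proof}

For the example, we add a nonnegative periodic term to a balanced nonlinearity. This device is due to Ding and Giletti \cite{DG}, and Giletti and Rossi \cite{GR2} used it to obtain Wulff shapes with corners. We need two known facts. First, if $0$ and $1$ are linearly stable and all other periodic steady states between them are linearly unstable, then each direction carries a pulsating or stationary front, whose speed is unique (\cite{D}; see \cite[Theorem 1]{DG}). Second, among such nonlinearities which have the same period and do not depend on $z$ for $u$ near $0$ and $1$, this speed is nondecreasing in $f$ (\cite[Lemma 2.1]{DG}).

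\medskip
\begin{proof}[Proof of Corollary~\ref{cor2}]
{\it Step 1: the equation.} Let $f_0(u)=u(1-u)(u-\frac12)$, modified away from $[0,1]$ so that (F1) and (F3) hold with $\sigma=1/8$. The function $U_0(\xi)=(1+e^{\xi/\sqrt2})^{-1}$ solves $U_0''+f_0(U_0)=0$. Take smooth functions $\psi(u)$ and $a(z)$ with values in $[0,1]$, such that $\psi>0$ exactly on $(\frac14,\frac34)$, and $a$ is $13\mathbb Z^2$-periodic and positive exactly on $(3,10)^2+13\mathbb Z^2$. Every line $x+y=\hbox{const}$ meets $\{a>0\}$, because the interval $(6,20)$ is longer than $13$. Put
$$f(z,u)=f_0(u)+\eps(a(z)+\mu)\psi(u),\qquad0\le\mu\le1.$$

Every periodic steady state of $u_t=\Delta u+f_0(u)$ strictly between $0$ and $1$ is linearly unstable. This is clear for the constant $1/2$. For a nonconstant state, a partial derivative is a sign-changing element of the kernel of the linearized operator. The intermediate periodic steady states for $f$ satisfy $\max u\ge\sigma$ and $\min u\le1-\sigma$. By compactness and continuity of the principal eigenvalue, they are all linearly unstable when $\eps$ is small, uniformly in $\mu$. The same holds with $a$ replaced by $0$.

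Fix such an $\eps\le1$, small enough that $f_0+\eps\mu\psi$ has only one zero in $(0,1)$. For $\mu>0$, the planar front of $f_0+\eps\mu\psi$ has positive speed \cite{FM}. By the two facts above, $f$ satisfies (H2). It clearly satisfies (H1).

{\it Step 2: the speeds along the axes are small.} Let $\mu>0$ be small, and put $\overline u=U_0(x-B\mu t)+\mu$ for $0\le t\le T:=1/(B\mu)$. Where $\psi(\overline u)\ne0$, we have $|x-B\mu t|<2$, and so $a(z)=0$. Therefore
$$\NN\overline u=B\mu|U_0'|+f_0(U_0)-f_0(U_0+\mu)-\eps\mu\psi(\overline u).$$
This is nonnegative where $U_0\le\sigma/2$ or $U_0\ge1-\sigma$. It is nonnegative elsewhere if $B$ is large, independently of $\mu$.

At some time, the pulsating front with direction $(1,0)$ lies below $U_0(x)+\mu$. After a further time $T$, it lies below $U_0(x-1)+\mu\le U_0(x-13)+\mu$. Iterating by periodicity, we get $c_{(1,0)}\le13B\mu$. In the same way, $c_{(0,1)}\le13B\mu$.

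{\it Step 3: the diagonal speed is not small.} Let $e=(1,1)/\sqrt2$. Suppose that, for some $\mu_k\downarrow0$, the pulsating fronts $u_k$ with direction $e$ have speeds $c_k\to0$. The function $w_k=U_0(z\cdot e-c_kt-s_k)$ satisfies $\NN w_k\le c_k$. Choose $s_k$ so that $\sup(w_k-u_k)=2c_k/\lambda$, and translate to the points given by Lemma~\ref{contact}, up to lattice vectors.

In the limit we find an entire solution of the equation with $\mu=0$ which lies above the subsolution $U_0(z\cdot e-s)$, for some $s$, and touches it. By the strong maximum principle, this subsolution is a solution. So $a(z)\psi(U_0(z\cdot e-s))\equiv0$. This is false on the line $z\cdot e=s$.

{\it Step 4: the tangency.} Let $G(\nu)=|\nu|c_{\nu/|\nu|}$. By Steps 2 and 3, we can fix $\mu>0$ such that $G(1,1)>G(1,0)+G(0,1)$. Then $G$ is not convex on the segment from $(1,0)$ to $(0,1)$, and $D^2G(\nu_0)$ has a negative eigenvalue at some point $\nu_0$. By homogeneity, $\nu_0$ lies in the kernel of this matrix. So its quadratic form is negative on every vector not parallel to $\nu_0$.

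Rotate the coordinates so that $e_N$ points along $\nabla G(\nu_0)$. Since $\nu_0\cdot\nabla G(\nu_0)=G(\nu_0)>0$, the vector $\nu_0$ is a positive multiple of $(-p_2,1)$ for some $p_2$. From $H(p)=G(-p,1)$ we get $H'(p_2)=0>H''(p_2)$. Let $c=H(p_2)$. As $H(-\infty)=\infty$, there is a largest $p_1<p_2$ with $H(p_1)=c$. Then $K=[p_1,p_2]$ satisfies \eqref{C}, and Theorems~\ref{th1}, \ref{th3} and \ref{th4} give the conclusion.
\end{proof}

\noindent{\small Statement numbers in \cite{DG,G,GLLW,GW} refer to the arXiv versions.}

\end{document}
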